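\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\rx}{\R\langle\ux\rangle}
\newcommand{\rxy}{\R\langle\ux,\uy\rangle}
\newcommand{\rxh}{\rx_{\sa}}
\newcommand{\Lw}{L^\omega(\cF,\tau)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
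\numberwithin{equation}{section}

\title[Global trace positivity via univariate substitutions]{Global trace positivity and the unbounded tracial moment problem via univariate substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep, Scheiderer and Vol\v{c}i\v{c} characterized the noncommutative polynomials whose trace is nonnegative on all tracial von Neumann algebras, and solved the corresponding unbounded moment problem. This paper gives short proofs of both theorems. An elementary inequality for words reduces all error estimates to inequalities between functions of one real variable. Replacing the variables by bounded rational functions then yields the certificate with denominators and the tracial Haviland theorem. Replacing the inverted denominators by polynomials yields the denominator-free certificate and the tracial Carleman theorem. No unbounded representations or semidefinite programs are needed. The proof also shows that the closure of the cone of rational certificates equals its sequential closure.
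\end{abstract}

\maketitle

\section{Introduction}

Polynomial trace inequalities occur throughout operator algebras, free probability and quantum information. The most transparent way to prove one is to exhibit a sum of hermitian squares and commutators. This paper concerns inequalities that hold with no bound on the norms of the operators. We derive their theory from the bounded case by two substitutions, each involving functions of a single variable.

Write $\rx$ for the real free $*$-algebra on self-adjoint letters $\ux=(x_1,\dots,x_n)$. Its elements are noncommutative (nc) polynomials, and $\rxh$ is its self-adjoint part. A polynomial $f\in\rxh$ is \textbf{trace-positive} if $\tau(f(\uX))\ge0$ whenever $\uX$ is a tuple of self-adjoint elements of a tracial von Neumann algebra $(\cF,\tau)$.

Under a norm bound on $\uX$, the tracial moment problem was solved by Hadwin \cite{Had}, and a Positivstellensatz was given by Klep and Schweighofer \cite{KS}. The global case is due to Klep, Scheiderer and Vol\v{c}i\v{c} \cite{KSV}. Their proof has three main parts. The first is a Gelfand--Naimark--Segal (GNS) construction with unbounded operators, in which one proves self-adjointness, identifies the Hilbert space with $L^2(\cF,\tau)$, and checks affiliation and integrability. The second is another such construction, based on Stone's theorem, for functionals with controlled moment growth. The third, modeled on Lasserre's commutative argument \cite{Las}, proves strong duality for a family of semidefinite programs and passes to a weak-$*$ limit of their solutions. For commutative polynomials, Klep, Magron and Sch\"otz \cite[Section 3]{KMS} recently replaced this last part by a short separation argument. That argument still relies on Nussbaum's solution of the moment problem under Carleman's condition, whose tracial counterpart is the second part above.

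\subsection{Main results}

Let $\cA$ be the $*$-algebra of nc rational functions generated by the $x_j$ and the $(1+x_j^2)^{-1}$. Let $\cK$ consist of those $f\in\rxh$ that are sums of hermitian squares and commutators in $\cA$. Put $\Lw=\bigcap_{1\le p<\infty}L^p(\cF,\tau)$. A \emph{noncommutative joint distribution} is a functional on $\rxh$ of the form $f\mapsto\tau(f(\uX))$, for some $(\cF,\tau)$ and $\uX\in\Lw_\sa^n$. We reprove the following two theorems of \cite{KSV}.

\begin{thmA}\label{t:a}
Consider a linear functional $\varphi:\rxh\to\R$, normalized by $\varphi(1)=1$.
\begin{enumerate}[\rm(a)]
\item It is a noncommutative joint distribution exactly when $\varphi(\cK)=\R_{\ge0}$.
\item This is the case if $\varphi(pp^*)=\varphi(p^*p)\ge0$ for all $p\in\rx$ and, for some $M>0$, we have $\varphi(x_j^{2k})\le(2k)!\,M^{2k}$ for all $j$ and $k$.
\end{enumerate}
\end{thmA}

The first hypothesis in (b) is clearly necessary. It is implicit in \cite[Theorem A]{KSV} and explicit in \cite[Theorem 7.1]{KSV}. For the second theorem, let
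\[
\Theta_m(\ux)=1+\sum_{j=1}^n x_j^{2m},\qquad E_r(t)=\sum_{k=0}^r\frac{t^{2k}}{(2k)!}.
\]

\begin{thmA}\label{t:b}
For $f\in\rxh$, each of the following conditions implies the others:
\begin{enumerate}
\item[\rm(i)] $f$ is trace-positive;
\item[\rm(ii)] $\tau(f(\uX))\ge0$ for every $(\cF,\tau)$ and every $\uX\in\Lw_\sa^n$;
\item[\rm(iii)] $f\in\overline{\cK}$, the closure being taken in the finest locally convex topology of $\rxh$;
\item[\rm(iii$'$)] there is $m\in\N$ such that $f+\ve\Theta_m(\ux)\in\cK$ for all $\ve>0$;
\item[\rm(iv)] given $\ve>0$, the polynomial $f+\ve\sum_{j=1}^n\sum_{k=0}^r x_j^{2k}/k!$ is a sum of hermitian squares and commutators in $\rx$ for some $r\in\N$;
\item[\rm(iv$'$)] given $\ve>0$, the polynomial $f+\ve\sum_{j=1}^nE_r(x_j)$ is a sum of hermitian squares and commutators in $\rx$ for some $r\in\N$.
\end{enumerate}
\end{thmA}

The unprimed conditions are those of \cite[Theorem B]{KSV}, and the primed ones are what our proof produces. Condition (iii$'$) shows that $\overline{\cK}$ is the sequential closure of $\cK$, which was left open in \cite[Remark 6.11]{KSV}. The commutative version of (iv$'$) is \cite[Theorem 1]{KMS}. Theorem C of \cite{KSV}, on commutative bivariate polynomials, is independent of these results and is not revisited here.

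The proofs rest on Lemma \ref{l:key}. It bounds the error caused by a substitution, modulo squares and commutators, by a sum of univariate terms, and such terms can be compared pointwise on $\R$. We first replace $x_j$ by a bounded rational function of $x_j$. This reduces Theorem \ref{t:a}(a) and condition (iii$'$) to the ordinary bounded GNS construction (Sections \ref{s:moment} and \ref{s:pos}). We then replace $(1+x_j^2)^{-1}$ by a polynomial in $x_j$. This turns a certificate with denominators directly into one without, and both (iv$'$) and Theorem \ref{t:a}(b) follow (Section \ref{s:free}). None of the three parts described above is needed, and Theorem \ref{t:b} no longer depends on Theorem \ref{t:a}. The results quoted without proof are the textbook facts recalled in Section \ref{s:prelim}.

Several ingredients have precedents. Lemma \ref{l:key}(a) is a sum-of-squares form of the iterated Cauchy--Schwarz inequalities in \cite{Had,NT}. Related inductions appear in \cite[Lemma 3.3]{KSV} and, for commuting variables, in \cite[Section 3]{KMS}. The treatment of bounded elements is the standard one from \cite{Had,KS}. The use of the Riesz extension theorem and the easy implications follow \cite{KSV}, and the perturbation $\Theta_m$ comes from \cite{LN}. Lemma \ref{l:approx} is a classical case of Bernstein's weighted approximation problem \cite{Ber}. The contribution of this paper is the pair of substitutions, Lemma \ref{l:trunc} and Proposition \ref{p:clear}, and the resulting route to the two theorems.

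\section{Preliminaries}\label{s:prelim}

This section fixes notation and lists the standard facts that we use. All algebras and homomorphisms are unital.

\subsection{Power-integrable operators}

In a \emph{tracial von Neumann algebra} $(\cF,\tau)$, the algebra $\cF$ has separable predual and $\tau$ is a faithful normal tracial state. The following can be found in \cite{Nel} and \cite[Section IX.2]{Tak}. For $1\le p<\infty$, the operators affiliated with $\cF$ that satisfy $\|X\|_p=\tau(|X|^p)^{1/p}<\infty$ form a Banach space $L^p(\cF,\tau)\supseteq\cF$ with isometric involution. The norms increase with $p$, and H\"older's inequality gives
\begin{equation}\label{e:holder}
|\tau(Z_1\cdots Z_d)|\le\|Z_1\|_d\cdots\|Z_d\|_d.
\end{equation}
The intersection $\Lw$ is a $*$-algebra on which $\tau$ is positive and tracial. If $X\in\Lw$ is self-adjoint, then $1+X^2$ has an inverse in $\cF$.

\subsection{Rational functions}

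Let $\cD=\R[t,(1+t^2)^{-1}]$. As in \cite[Section 2.2]{KSV}, we identify $\cA$ with the free product of $n$ copies of $\cD$. Thus, with further self-adjoint letters $\uy=(y_1,\dots,y_n)$,
\begin{equation}\label{e:pres}
\cA=\rxy\big/(e_1,e_1^*,\dots,e_n,e_n^*),\qquad e_j=1-(1+x_j^2)y_j.
\end{equation}
(There are no further relations. The quotient is spanned by the products $g_1(x_{j_1})\cdots g_\ell(x_{j_\ell})$, where $\ell\ge0$, adjacent indices differ, and the $g_k$ run through a basis of $\{g\in\cD\colon g(0)=0\}$. These products have linearly independent power series expansions at the origin.)

\subsection{Squares and commutators}

In a real $*$-algebra, write $a\sim b$ if $a-b$ is a sum of commutators and an element of the form $c-c^*$. Write $a\preceq b$ if $b-a\sim\sum_k c_k^*c_k$ for some $c_k$. These inequalities can be added and multiplied by positive scalars, and $*$-homomorphisms preserve them. Averaging with the adjoint shows that a self-adjoint $a$ satisfies $a\succeq0$ if and only if it is a sum of hermitian squares and commutators. In particular,
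\[
\cK=\{f\in\rxh\colon f\succeq0\text{ in }\cA\}.
\]
Expanding $(\delta u^*\mp v)^*(\delta u^*\mp v)$ gives
\begin{equation}\label{e:cs}
\pm2uv\preceq\delta\,u^*u+\delta^{-1}v^*v\qquad\text{for all }\delta>0.
\end{equation}

A nonnegative element of $\R[t]$ is a sum of squares, and by clearing denominators the same holds in $\cD$. Hence
\begin{equation}\label{e:uni}
g\le h\text{ on }\R\quad\Longrightarrow\quad g(x_j)\preceq h(x_j).
\end{equation}
This holds in $\rx$ for $g,h\in\R[t]$, and in $\cA$ for $g,h\in\cD$.

By \eqref{e:pres}, evaluation at $\uX\in\Lw_\sa^n$ is a $*$-homomorphism $\cA\to\Lw$. Therefore
\begin{equation}\label{e:easy}
\tau(f(\uX))\ge0\qquad\text{for all }f\in\cK\text{ and }\uX\in\Lw_\sa^n.
\end{equation}

\subsection{Linear functionals}

We use two forms of the Hahn--Banach theorem for a real vector space $V$. First, if $\rho:V\to\R$ is sublinear and $v\in V$, there is a linear functional $\phi\le\rho$ with $\phi(v)=\rho(v)$. The second is the Riesz extension theorem \cite[Proposition 1.7]{Schm}. If $V=W+P$ for a subspace $W$ and a convex cone $P$, then a linear functional on $W$ that is nonnegative on $W\cap P$ has a linear extension to $V$ that is nonnegative on $P$.

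\section{Univariate bounds and rational truncations}\label{s:bounds}

In this section we prove the basic inequality, and use it to compare an nc polynomial with its values at bounded elements of $\cA$.

\begin{lem}\label{l:key}
Let $\uz=(z_1,\dots,z_s)$ be self-adjoint letters, $\Theta_m(\uz)=1+\sum_jz_j^{2m}$, and $p\in\R\langle\uz\rangle$.
\begin{enumerate}[\rm(a)]
\item There is $C>0$ such that $\pm p\preceq C\,\Theta_m(\uz)$ for all large $m$.
\item Suppose $p$ lies in the two-sided ideal generated by $q_1,\dots,q_l$. Then there is $C>0$ such that, for all large $m$,
\[
\pm p\preceq C\Big(\delta\,\Theta_m(\uz)+\delta^{-1}\sum_{k=1}^l q_k^*q_k\Big)\qquad\text{for every }\delta>0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) It is enough to prove $\pm w\preceq\Theta_m(\uz)$ for all large $m$ when $w=b_1\cdots b_\ell$ and each $b_k$ is a power of one letter. We use induction on $\ell$. For $\ell=1$, apply \eqref{e:uni} to the inequality $\pm t^d\le1+t^{2m}$, valid for $2m\ge d$.

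For $\ell\ge2$, split $w=uv$ so that each of $u,v$ has at most $\lceil\ell/2\rceil$ factors. If $u$ has one factor, then so does $u^*u$. If $u=b_1\cdots b_k$ with $k\ge2$, then
\[
u^*u=b_k\cdots b_2\,b_1^2\,b_2\cdots b_k,
\]
and a cyclic rotation merges the two outer factors, leaving $2k-2<\ell$ factors. In both cases the induction hypothesis gives $u^*u\preceq\Theta_m(\uz)$ for large $m$. The same applies to $v$, so $\pm2w\preceq u^*u+v^*v\preceq2\Theta_m(\uz)$ by \eqref{e:cs}.

(b) The polynomial $p$ is a finite sum of terms $uq_kv\sim(vu)q_k$. By \eqref{e:cs},
\[
\pm2(vu)q_k\preceq\delta\,(vu)^*(vu)+\delta^{-1}q_k^*q_k.
\]
Apply (a) to each $(vu)^*(vu)$ and add.
\end{proof}

For $N\ge1$ define the \emph{truncation}
\[
\gamma_N(t)=t-t\Big(\frac{t^2}{1+t^2}\Big)^N\in\cD.
\]
It tends to $0$ at infinity, so it is bounded on $\R$. Since $(1+t^2)^N\ge Nt^{2N-2}$, we have
\begin{equation}\label{e:gamma}
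|\gamma_N(t)|\le|t|,\qquad|t-\gamma_N(t)|\le\frac{|t|^3}{N}\qquad\text{for }t\in\R.
\end{equation}
For $f\in\rx$ put $f_N=f(\gamma_N(x_1),\dots,\gamma_N(x_n))\in\cA$.

\begin{lem}\label{l:trunc}
For every $f\in\rx$ there are $C>0$ and $m\in\N$ such that
\[
\pm(f-f_N)\preceq\frac CN\,\Theta_m(\ux)\quad\text{in }\cA,\qquad\text{for all }N\ge1.
\]
\end{lem}

\begin{proof}
The polynomial $f(\ux)-f(\uy)$ lies in the ideal of $\rxy$ generated by the $x_j-y_j$. Let $C_0$ and $m\ge3$ be given by Lemma \ref{l:key}(b). Take $\delta=1/N$ and substitute $\gamma_N(x_j)$ for $y_j$. This gives
\[
\pm(f-f_N)\preceq\frac{C_0}{N}\Big(1+\sum_{j=1}^n g(x_j)\Big),\qquad
g=t^{2m}+\gamma_N^{2m}+N^2(t-\gamma_N)^2.
\]
By \eqref{e:gamma}, $g\le2t^{2m}+t^6\le1+3t^{2m}$ on $\R$. So $C=(n+3)C_0$ works, by \eqref{e:uni}.
\end{proof}

Let $\cB\subseteq\cA$ be the $*$-subalgebra generated by all the $\gamma_N(x_j)$, with the relation $\preceq$ inherited from $\cA$. A \emph{tracial state} on $\cA$ or $\cB$ is a real linear functional $\phi$ such that $\phi(1)=1$, and $\phi(a)\ge0$ whenever $a\succeq0$. It satisfies $\phi(a^*)=\phi(a)$ and $\phi(ab)=\phi(ba)$. The next lemma is the usual bounded GNS construction.

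\begin{lem}\label{l:gns}
Every tracial state $\phi$ on $\cB$ equals $\tau\circ\pi$ for some tracial von Neumann algebra $(\cF,\tau)$ and some $*$-homomorphism $\pi:\cB\to\cF$.
\end{lem}

\begin{proof}
The complex linear extension of $\phi$ to $\C\otimes_\R\cB$ is tracial. It is positive, because $\phi((a+\ii b)^*(a+\ii b))=\phi(a^*a+b^*b)$ for $a,b\in\cB$. If $|\gamma_N|\le R$ on $\R$, then $R^2-\gamma_N^2$ is a sum of squares in $\cD$, so $\phi(a^*\gamma_N(x_j)^2a)\le R^2\phi(a^*a)$. Hence left multiplication defines a representation $\pi$ by bounded operators on the separable GNS Hilbert space, with cyclic vector $\xi$. Let $\cF=\pi(\cB)''$ and $\tau(T)=\langle T\xi,\xi\rangle$. This normal state is tracial by separate weak continuity of multiplication. It is faithful, because $T\xi=0$ implies $\|T\pi(a)\xi\|^2=\tau(\pi(aa^*)T^*T)=0$ for all $a$.
\end{proof}

\section{The tracial Haviland theorem}\label{s:moment}

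We now solve the moment problem. The representing operators are obtained as $L^p$-limits of bounded ones.

\begin{proof}[Proof of Theorem \ref{t:a}(a)]
Necessity follows from \eqref{e:easy} and $1\in\cK$. Conversely, suppose $\varphi\ge0$ on $\cK$. Each $a\in\cA$ is a polynomial in the $x_j$ and the $(1+x_j^2)^{-1}$, and $(1+x_j^2)^{-2m}\preceq1$ by \eqref{e:uni}. So Lemma \ref{l:key}(a) gives $a+C\Theta_m(\ux)\succeq0$ for some $C$ and $m$. By the Riesz extension theorem, $\varphi$ extends to a tracial state $\phi$ on $\cA$.

Apply Lemma \ref{l:gns} to $\phi|_\cB$, and let $\uY_N\in\cF_\sa^n$ have entries $Y_{N,j}=\pi(\gamma_N(x_j))$. For $N'\ge N$ and $k\ge1$, \eqref{e:gamma} and \eqref{e:uni} give
\[
\|Y_{N,j}-Y_{N',j}\|_{2k}^{2k}
=\phi\Big(\big(\gamma_N(x_j)-\gamma_{N'}(x_j)\big)^{2k}\Big)
\le\Big(\frac2N\Big)^{2k}\varphi(x_j^{6k}).
\]
Thus $(Y_{N,j})_N$ converges in every $L^p(\cF,\tau)$ with $p<\infty$. All these limits agree with the $L^1$-limit $X_j$, so $X_j\in\Lw_\sa$. For $f\in\rxh$ we conclude that
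\[
\tau(f(\uX))=\lim_{N\to\infty}\tau(f(\uY_N))=\lim_{N\to\infty}\phi(f_N)=\varphi(f),
\]
where the first equality holds by \eqref{e:holder} and the last by Lemma \ref{l:trunc}.
\end{proof}

\section{A Positivstellensatz with denominators}\label{s:pos}

This section proves the equivalence of (i), (ii), (iii) and (iii$'$) in Theorem \ref{t:b}. We certify the bounded element $f_N$, and Lemma \ref{l:trunc} transfers the certificate to $f$.

\begin{proof}[Proof of Theorem \ref{t:b}, first part]
(i)$\Rightarrow$(iii$'$) For $b\in\cB$ let
\[
\rho(b)=\inf\{\lambda\in\R\colon b\preceq\lambda\}.
\]
The set on the right is nonempty by Lemma \ref{l:key}(a) and \eqref{e:uni}, since $b$ is a polynomial in finitely many $\gamma_N(x_j)$ and each $\gamma_N$ is bounded. Evaluation at $\ux=0$ shows that it is bounded below by $b(0)$. So $\rho$ is real-valued, and it is clearly sublinear.

Fix $N$, and choose a linear functional $\phi\le\rho$ on $\cB$ with $\phi(-f_N)=\rho(-f_N)$. Then $\phi(\pm1)\le\pm1$, and $\phi(b)\le0$ whenever $b\preceq0$. So $\phi$ is a tracial state. By Lemma \ref{l:gns}, $\phi(f_N)$ is the trace of $f$ at the bounded self-adjoint operators $\pi(\gamma_N(x_j))$, which is nonnegative by (i). Therefore $\rho(-f_N)\le0$, and $f_N+\frac1N\succeq0$. With $C$ and $m$ from Lemma \ref{l:trunc},
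\[
f+\frac{C+1}{N}\,\Theta_m(\ux)\succeq f_N+\frac1N\succeq0\quad\text{in }\cA.
\]
Since $C$ and $m$ do not depend on $N$, this proves (iii$'$).

(iii$'$)$\Rightarrow$(iii) Let $\ve\to0$.

(iii)$\Rightarrow$(ii) This follows from \eqref{e:easy}, as every linear functional is continuous in the finest locally convex topology.

(ii)$\Rightarrow$(i) This holds because $\cF\subseteq\Lw$.
\end{proof}

\section{Removing the denominators}\label{s:free}

In this section we substitute a polynomial for $(1+x_j^2)^{-1}$ in a certificate of membership in $\cK$. The remaining parts of both main theorems follow from this.

\subsection{Polynomial substitutes for the inverse}

The next lemma is classical, and so is its reduction to point evaluation at $\ii$ (Mergelyan's criterion); see \cite{Ber} and \cite[Chapter VI]{Koo}. We include a direct proof.

\begin{lem}\label{l:approx}
For all $\alpha,\delta>0$ there is $p\in\R[t]$ such that
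\[
|1-(1+t^2)p(t)|\le\delta e^{\alpha|t|}\qquad\text{for all }t\in\R.
\]
\end{lem}

\begin{proof}
Put $\|g\|=\sup_{t\in\R}|g(t)|e^{-\alpha|t|}$. Let $S\in[1,\infty]$ be the supremum of $|q(\ii)|/\|q\|$ over all nonzero even $q\in\R[t]$. We claim that $S=\infty$.

The Taylor polynomials $T_k$ of $\cos(\alpha t/2)$ are even, converge locally uniformly on $\C$, and satisfy $|T_k(t)|\le e^{\alpha|t|/2}$ on $\R$. For a polynomial $q$, the function $q(t)e^{-\alpha|t|/2}$ vanishes at infinity, so $\|qT_k-q\cos(\alpha t/2)\|\to0$. If $S$ were finite, every even $q$ would satisfy
\[
|q(\ii)|\cosh(\alpha/2)=\lim_{k\to\infty}|(qT_k)(\ii)|\le S\,\|q\cos(\alpha t/2)\|\le S\|q\|.
\]
This gives $S\cosh(\alpha/2)\le S$, a contradiction.

An even real polynomial takes a real value at $\ii$. After scaling, we therefore find an even $q\in\R[t]$ with $q(\pm\ii)=1$ and $\|q\|\le\delta$. Take $p=(1-q)/(1+t^2)$.
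\end{proof}

\begin{prop}\label{p:clear}
Let $f\in\cK$ and $c,\ve>0$. Then for all large $r$,
\[
f+\ve\sum_{j=1}^nE_r(cx_j)\succeq0\quad\text{in }\rx.
\]
\end{prop}

\begin{proof}
Write $f$ as a sum of hermitian squares and commutators in $\cA$, and lift their entries to $\rxy$. By \eqref{e:pres}, we get $f-h\succeq0$ in $\rxy$ for some $h$ in the ideal generated by the $e_j$ and $e_j^*$. Apply Lemma \ref{l:key}(b) to $h$, and note that $e_je_j^*\sim e_j^*e_j$. This gives $C>0$ and $m\ge1$ such that
\begin{equation}\label{e:lift}
f+C\Big(\delta\,\Theta_m(\ux,\uy)+\delta^{-1}\sum_{j=1}^ne_j^*e_j\Big)\succeq0\quad\text{in }\rxy,\qquad\text{for all }\delta>0.
\end{equation}

Let $0<\delta\le1$. Take $p$ from Lemma \ref{l:approx} with $\alpha=c/(2m)$, and put $q=1-(1+t^2)p$. Substituting $p(x_j)$ for $y_j$ in \eqref{e:lift} yields
\[
f+\sum_{j=1}^ng(x_j)\succeq0\quad\text{in }\rx,\qquad
g=C\delta\big(1+t^{2m}+p^{2m}+(q/\delta)^2\big)\in\R[t].
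\]
On $\R$ we have $|q/\delta|\le e^{\alpha|t|}$ and $|p|\le1+|q|\le2e^{\alpha|t|}$, so
\[
g(t)\le C\delta\big(1+t^{2m}+(4^m+1)e^{c|t|}\big).
\]
Since $C$ and $m$ do not depend on $\delta$, we can fix $\delta$ so small that $g(t)<\ve\cosh(ct)$ for all $t\in\R$.

We finish with a compactness argument, as in \cite[Section 3]{KMS}. The closed sets $\{t\in\R\colon g(t)\ge\ve E_r(ct)\}$ decrease with $r$, are bounded once $2r>\deg g$, and have empty intersection. Hence they are empty for large $r$, and then $g(x_j)\preceq\ve E_r(cx_j)$ by \eqref{e:uni}.
\end{proof}

\subsection{The perturbative Positivstellensatz}

\begin{proof}[Proof of Theorem \ref{t:b}, second part]
(iii$'$)$\Rightarrow$(iv$'$) Given $\ve>0$, let $\eta=\ve/(2\cdot(2m)!)$. Comparing coefficients shows that $\eta\,\Theta_m(\ux)\preceq\frac\ve2\sum_jE_r(x_j)$ for $r\ge m$. Apply Proposition \ref{p:clear} with $c=1$ to $f+\eta\,\Theta_m(\ux)\in\cK$. For large $r$ we obtain
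\[
f+\ve\sum_{j=1}^nE_r(x_j)\succeq f+\eta\,\Theta_m(\ux)+\frac\ve2\sum_{j=1}^nE_r(x_j)\succeq0\quad\text{in }\rx.
\]

(iv$'$)$\Rightarrow$(iv) This holds because $1/(2k)!\le1/k!$.

(iv)$\Rightarrow$(i) For $\uX\in\cF_\sa^n$, condition (iv) gives $\tau(f(\uX))\ge-\ve\sum_j\exp(\|X_j\|^2)$ for every $\ve>0$, where $\|X_j\|$ is the operator norm. Let $\ve\to0$.
\end{proof}

\subsection{The tracial Carleman theorem}

\begin{proof}[Proof of Theorem \ref{t:a}(b)]
Extend $\varphi$ to $\rx$ by $\varphi(p)=\frac12\varphi(p+p^*)$. Applying $\varphi(pp^*)=\varphi(p^*p)$ to $a$, $b$ and $a+b^*$ gives $\varphi(ab)=\varphi(ba)$. Hence $\varphi(p)\ge0$ whenever $p\succeq0$ in $\rx$. For $c=1/(2M)$, the growth condition gives
\[
\varphi(E_r(cx_j))\le\sum_{k=0}^r4^{-k}<2\qquad\text{for all }r\text{ and }j.
\]
By Proposition \ref{p:clear}, $\varphi(f)\ge-2n\ve$ for all $f\in\cK$ and $\ve>0$. So $\varphi(\cK)=\R_{\ge0}$, and part (a) applies.
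\end{proof}

\end{document}
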